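# A short proof that [5,3,6] yields the smallest non-arithmetic cusped hyperbolic 3-orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drewitz and Kellerhals proved that the quotient of $\mathbb H^3$ by the Coxeter group $[5,3,6]$ is the unique non-arithmetic cusped hyperbolic 3-orbifold of least volume. We give a short proof which uses no earlier classification of orbifolds of small volume. It rests on the covering radius of the centres of the largest horoballs at one cusp, and on the diameter of the second largest horoballs. The proof also determines the minimiser among orientable orbifolds.

**Keywords.** Hyperbolic orbifold, non-arithmetic lattice, Coxeter group, horoball packing, volume.

## 1 Introduction

Let $\mathbb H^3=\{(z,t)\mid z\in\mathbb C,\ t>0\}$ be the upper half space model of hyperbolic space. By a cusped hyperbolic 3-orbifold we mean a non-compact quotient $\mathbb H^3/\Gamma$ of finite volume, where $\Gamma\subset\operatorname{Isom}\mathbb H^3$ is discrete. A cusp lifts to a packing of $\mathbb H^3$ by horoballs, and Böröczky's density bound [4] shows that the cusps of a small orbifold are small.

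On this basis, Meyerhoff [11] showed that $\mathbb H^3/[3,3,6]$ is the smallest cusped orbifold. Adams found the next ones [2], as well as the smallest orbifolds with a non-rigid cusp [1] or with several cusps [3]. The arithmetic of the examples in [2] was described by Neumann and Reid [13]. Building on all three papers of Adams, Drewitz and Kellerhals [6] settled the non-arithmetic case.

**Theorem** (Drewitz–Kellerhals). *The 1-cusped orbifold $V_*=\mathbb H^3/[5,3,6]$ is non-arithmetic, and its volume $v_*\approx0.171502$ is given by (2.2). Every non-arithmetic cusped hyperbolic 3-orbifold not isometric to $V_*$ has volume greater than $v_*$.*

The proof in [6] first reduces to a single rigid cusp by means of Adams' classifications. It then runs through the tangency patterns of successive generations of horoballs, with and without mirror symmetry. This involves two infinite families of horoball diagrams and the identification of their fundamental polyhedra.

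In this work, we deduce the Theorem from the following stronger statement, in which $[5,3,6]^+$ denotes the rotation subgroup of $[5,3,6]$.

**Proposition.** *An orientable non-arithmetic cusped hyperbolic 3-orbifold of volume at most $2v_*$ is isometric to $\mathbb H^3/[5,3,6]^+$.*

We look at one cusp and ignore any others. A short area argument shows that the centres of the largest horoballs form a square or hexagonal lattice. There are then two cases, according to the covering radius $\rho$ of this lattice. If $\rho<1$, the group depends on one complex parameter, which is determined by following one horoball through three half-turns. If $\rho\ge1$, all other horoballs are so small that the volume exceeds $2v_*$. Apart from textbook facts, we quote only Böröczky's bound and the value of $v_*$.

Several tools come from earlier work. The $(\frac1d)$-balls of Lemma 1 and the half-turn exchanging two tangent horoballs are due to Adams [2], and Lemma 5 is a quantitative form of his argument with disks of no tangency. For 1-cusped orbifolds, the cusp volumes which can occur in Section 3.4 are also listed in [2]; we do not use this list. The volume estimate of Lemma 4 follows Cao and Meyerhoff [5]; see also [7]. Excluding disks from a parameter plane is a method familiar from the work of Gehring and Martin; see [8].

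Section 2 collects the background and four elementary lemmas on horoballs. The Proposition and the Theorem are proved in Section 3. Section 4 contains a remark on the estimates.

## 2 Cusped hyperbolic 3-orbifolds

### 2.1 Cusps and their horoballs

Let $G\subset\operatorname{Isom}^+\mathbb H^3=\mathrm{PGL}_2(\mathbb C)$ be a lattice with a parabolic fixed point at $\infty$. The stabiliser $G_\infty$ acts on $\mathbb C$ as a crystallographic group, with translation lattice $L$ and cyclic point group of order $n\in\{1,2,3,4,6\}$.

The *order* of a point of $\mathbb C$ is the order of its stabiliser in $G_\infty$. For $n=2,3,4,6$, the orbits of points of order greater than 1 have orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, respectively. The cusp is *rigid* if $n\ge3$.

We normalise $G$ so that the distinct images of $B_\infty=\{t\ge1\}$ have disjoint interiors and some of them touch. An image other than $B_\infty$ is called a *ball*. Its *centre* is its base point in $\mathbb C$, and its Euclidean diameter is at most 1. Modulo $L$, only finitely many balls have diameter above a given positive number. The balls of diameter 1 are called *full-sized*. We write

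- $X$ for the set of centres of the full-sized balls, and $B_p$ for the ball centred at $p\in X$;
- $d\ge1$ for the least distance between two points of $X$;
- $\rho=\max_{z\in\mathbb C}\operatorname{dist}(z,X)$ for the covering radius of $X$;
- $A$ for the area of $\mathbb C/G_\infty$.

The cusp $B_\infty/G_\infty$ has volume $A/2$. By Böröczky's theorem [4], as applied to orbifolds by Meyerhoff [11, 12],

$$\frac A2\le\frac{\sqrt3}{2\mu_3}\operatorname{vol}(\mathbb H^3/G),\tag{2.1}$$

where $\mu_3\approx1.014942$ is the volume of an ideal regular tetrahedron. This holds whether or not there are other cusps.

### 2.2 Arithmeticity and the Coxeter orbifold $V_*$

A non-cocompact lattice is *arithmetic* if it is commensurable, up to conjugation, with $\mathrm{PSL}_2(\mathcal O_K)$ for an imaginary quadratic field $K$. In this case $K$ is its invariant trace field, and so contains $\operatorname{tr}^2g/\det g$ for every orientation-preserving element $g$; see [10, Sections 3.3 and 8.2].

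Put $\omega=e^{i\pi/3}$ and $\varphi=2\cos\frac\pi5=\frac{1+\sqrt5}2$. Consider the points of $\mathbb H^3$ which lie above the unit hemisphere centred at 0 and over the triangle with vertices $0$, $\varphi/2$, $\varphi e^{i\pi/6}/\sqrt3$. They form the Coxeter tetrahedron of $\Gamma_*=[5,3,6]$, whose only ideal vertex is $\infty$. In terms of the Lobachevsky function $\Lambda$, its volume is (see [9])

$$v_*=\tfrac12\Lambda(\tfrac\pi3)+\tfrac14\left\{\Lambda(\tfrac\pi6+\tfrac\pi5)+\Lambda(\tfrac\pi6-\tfrac\pi5)\right\}\approx0.171502.\tag{2.2}$$

The rotation subgroup $\Gamma_*^+$ has one cusp and is generated by the maps

$$z\mapsto\omega^jz+\lambda\quad(j\in\mathbb Z,\ \lambda\in\varphi\,\mathbb Z[\omega])\qquad\text{and}\qquad z\mapsto1/z.\tag{2.3}$$

It contains $z\mapsto\varphi-1/z$, for which $\operatorname{tr}^2/\det=\varphi^2$ is real and irrational. Hence $\Gamma_*$ is non-arithmetic.

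### 2.3 Horoball geometry

Two distinct balls with centres $z,z'$ and diameters $h,h'$ satisfy

$$|z-z'|^2\ge hh',\tag{2.4}$$

with equality exactly when they touch. Applying this to a ball and its rotated copy about a point $c\ne z$ of order $m\ge2$ gives

$$h\le2\sin\tfrac\pi m\,|z-c|.\tag{2.5}$$

Every $g\in G\setminus G_\infty$ has the form

$$g(z)=q+\frac\kappa{z-p}.\tag{2.6}$$

We use the following standard formulas.

- The balls $g^{-1}B_\infty$ and $gB_\infty$ have centres $p$ and $q$, and both have diameter $|\kappa|$.
- The diameter of a ball centred at $z\neq p$ is multiplied under $g$ by $|\kappa|/|z-p|^2$.
- The height of a point $(z,t)$ is multiplied under $g$ by $|\kappa|/(|z-p|^2+t^2)$.

For each $p\in X$, choose $g_p\in G$ with $g_pB_p=B_\infty$. It has the form (2.6) with $|\kappa|=1$ and $q\in X$. Let $H$ be the group generated by $G_\infty$ and all the $g_p$.

**Lemma 1.** *If two points of $X$ are at distance $\delta>1$, there is a ball of diameter $1/\delta^2$ whose centre is at distance exactly $1/\delta$ from $X$. In particular, $\rho\delta\ge1$.*

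*Proof.* Let $p,p'$ be the two points. The ball $g_pB_{p'}$ has diameter $1/\delta^2<1$, and its centre is at distance $1/\delta$ from $q\in X$. By (2.4), no point of $X$ is closer. ∎

**Lemma 2.** *If $\rho\le1$, then $H$ has finite index in $G$.*

*Proof.* Since the packing is locally finite, each $H$-orbit in $\mathbb H^3$ has a highest point. This point lies on or above all unit hemispheres centred in $X$. Modulo $L$, the set of points on or above these hemispheres consists of finitely many pieces, each lying over a Voronoi polygon of $X$. The polygon of $p$ is contained in the closed unit disk about $p$. The piece over it is therefore a pyramid with apex $\infty$ and all vertices in $\mathbb H^3\cup\partial\mathbb H^3$. Thus $H$ has finite covolume. ∎

**Lemma 3.** *Let $\mathcal O$ be $\mathbb Z[i]$ or $\mathbb Z[\omega]$. Suppose that $\mathcal O$ is $G_\infty$-invariant and contains $X$, that $\rho\le1$, and that each point of $X$ is at distance 1 from another one. Then $G$ is arithmetic.*

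*Proof.* Clearly $G_\infty\subset\mathrm{PGL}_2(\mathcal O)$. Given $p\in X$, take $p'\in X$ with $|p'-p|=1$. The ball $g_pB_{p'}$ is full-sized, so $q+\kappa/(p'-p)\in\mathcal O$. Hence $\kappa$ is a unit of $\mathcal O$, and $g_p\in\mathrm{PGL}_2(\mathcal O)$. By Lemma 2, $H$ is a lattice contained in both $G$ and $\mathrm{PGL}_2(\mathcal O)$. ∎

**Lemma 4.** *Suppose that $X=L$, and that every ball which is not full-sized has diameter at most $1/E$, where $E\ge1$. Then*

$$\operatorname{vol}(\mathbb H^3/G)\ge\frac12\left(AE-\frac\pi n\,(E-1-\log E)\right).$$

*Proof.* Let $\Omega$ be the set of points of height $t>E^{-1/2}$ lying strictly above all unit hemispheres centred in $X$. An element (2.6) has either $|\kappa|=1$ and $p\in X$, or $|\kappa|\le1/E$. In both cases it strictly lowers every point of $\Omega$. The same holds for its inverse, so it maps no point of $\Omega$ into $\Omega$. Hence $\Omega/G_\infty$ embeds in $\mathbb H^3/G$. Its volume is at least

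$$\frac{AE}2-\frac1n\int_{E^{-1/2}}^1\frac{\pi(1-t^2)}{t^3}\,dt,$$

which is the stated quantity. ∎

## 3 Proof of the Theorem

We first prove the Proposition. Let $G$ be as in Section 2.1, non-arithmetic, and with

$$\operatorname{vol}(\mathbb H^3/G)\le2v_*<0.34301.\tag{3.1}$$

By (2.1),

$$A<0.5854.\tag{3.2}$$

### 3.1 The position of the full-sized balls

**Proposition 1.** *We have $n\ge2$, and $X$ is a single $G_\infty$-orbit of points of order $n$.*

*Proof.* The open disks of radius $\frac12$ about the points of $X$ are disjoint. If the orbits in $X$ have orders $m_1,m_2,\dots$, then

$$\sum_j\frac1{m_j}\le\frac{4A}\pi<\frac34.$$

So all $m_j\ge2$. If the assertion fails, one of the following holds.

| $n$ | orders of the orbits in $X$ | shortest translation | $A$ |
|---|---|---|---|
| 3 | $(3,3)$ | $\sqrt3\,d$ | $\sqrt3\,d^2/2$ |
| 4 | $(2)$ or $(4,4)$ | $\sqrt2\,d$ | $d^2/2$ |
| 6 | $(3)$ or $(3,6)$ | $\sqrt3\,d$ | $\sqrt3\,d^2/4$ |
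| 6 | $(2)$ or $(2,6)$ | $2d$ | $d^2/\sqrt3$ |

By (3.2), the first row is impossible, while $d^2<1.171$ if $n=4$ and $d^2<1.352$ if $n=6$.

Let $Y$ consist of $X$ together with all points of order 6. This set is $G_\infty$-invariant. It is a translate of a square lattice if $n=4$ and of a hexagonal lattice if $n=6$, with least distance $d$. Either $X=Y$, or $X$ is the vertex set of a tiling by regular hexagons, or by regular hexagons and triangles, of side $d$. In all cases $\rho\le d$, and each point of $X$ is at distance $d$ from another one. If $d=1$, Lemma 3 applies after a Euclidean motion. Hence $d>1$.

By Lemma 1, some ball of diameter $1/d^2$ has its centre $z$ at distance $1/d$ from $X$. Since $0<1/d<d$, we have $z\notin Y$. By (2.5), $z$ is at distance at least $1/d^2$ from every point of order 6, and hence from all of $Y$. The covering radius of $Y$ is $d/\sqrt2$ if $n=4$ and $d/\sqrt3$ if $n=6$. So $d^6\ge2$ or $d^6\ge3$, respectively. But $1.171^3<2$ and $1.352^3<3$. ∎

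From now on we place a point of $X$ at the origin. Then $X=L$, and $0$ has order $n$.

### 3.2 The non-rigid case

**Proposition 2.** *We have $n\in\{3,4,6\}$ and $d>1$.*

*Proof.* By Lemma 3, $L$ is not a square or hexagonal lattice with $d=1$. It therefore suffices to exclude $n=2$.

Suppose that $n=2$. After a rotation, $L$ has a basis $d$, $b=\alpha+i\beta$ with $|\alpha|\le d/2$ and $\beta\ge\sqrt3\,d/2$. From $d\beta=2A<1.171$ we get $1\le d^2<1.38$ and $\beta^2<1.38/d^2$. Every point of $\mathbb C$ differs from some point of $L$ by at most $d/2$ horizontally and $\beta/2$ vertically. Hence

$$4\rho^2\le d^2+\frac{1.38}{d^2}\le2.38,\qquad|b|^2\le\frac{d^2}4+\frac{1.38}{d^2}\le1.63.$$

So $\rho|b|<1$, and Lemma 1 forces $|b|=d=1$.

Thus $L$ is the vertex set of a tiling by congruent isosceles triangles with legs 1 and apex angle $\theta\in[\frac\pi3,\frac\pi2]$. As $L$ is neither square nor hexagonal, $\frac\pi3<\theta<\frac\pi2$. The base has length $\delta=2\sin\frac\theta2>1$, and $\rho$ is at most the circumradius $1/(2\cos\frac\theta2)$. Then $\rho\delta\le\tan\frac\theta2<1$, contrary to Lemma 1. ∎

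### 3.3 Notation for the rigid case

Put $\zeta=i$ if $n=4$, and $\zeta=\omega$ if $n=3$ or $6$. Let $\mathcal O=\mathbb Z[\zeta]$ and $D=d^2>1$. After a rotation, $X=L=d\,\mathcal O$. The bound (3.2) gives the last column of the following table.

| $n$ | $A$ | $\rho^2$ | bound |
|---|---|---|---|
| 3 | $\sqrt3\,D/6$ | $D/3$ | $D<2.03$ |
| 4 | $D/4$ | $D/2$ | $D<2.342$ |
| 6 | $\sqrt3\,D/12$ | $D/3$ | $D<4.056$ |

Composing $g_0$ with a translation, we find in $G$ a half-turn

$$S(z)=\kappa/z,\qquad|\kappa|=1.$$

It exchanges $B_\infty$ and $B_0$, and $H=\langle G_\infty,S\rangle$. We may multiply $\kappa$ by any $n$-th root of unity.

For $\lambda\in L\setminus\{0\}$, the ball $SB_\lambda$ has diameter $|\lambda|^{-2}\le1/D$. Let $k$ be the largest diameter of a ball which is not full-sized. Taking $\lambda=d$ shows that $1/D\le k<1$.

**Lemma 5.** *If a ball has diameter $h$ with $1/D<h<1$, its centre is at distance at least $\sqrt{h/k}$ from $X$. In particular, $k=1/D$ if $\rho<1$.*

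*Proof.* Let $B$ be the ball and $z$ its centre. After a translation in $L$, the nearest point of $X$ is $0$. Since $h>1/D$, the ball $B$ is not one of the $SB_\lambda$, so $SB$ is not full-sized. Its diameter $h/|z|^2$ is therefore at most $k$. This proves the first claim. If $k>1/D$, the choice $h=k$ gives $\rho\ge1$. ∎

### 3.4 The case $\rho<1$

**Proposition 3.** *If $\rho<1$, then $G$ is conjugate to $\Gamma_*^+$ in $\operatorname{Isom}\mathbb H^3$.*

*Proof.* By Lemma 5, every ball of diameter greater than $1/D$ is full-sized. If $n=4$, then $D=2\rho^2<2$. If $n=6$, Lemma 4 with $E=D$ gives

$$12\operatorname{vol}(\mathbb H^3/G)\ge\tfrac{\sqrt3}2D^2-\pi(D-1-\log D).$$

The right side has derivative $\sqrt3D+\pi/D-\pi>0$ and exceeds $4.12$ at $D=2.71$. The left side is less than $4.117$ by (3.1). So $D<2.71$ for every $n$.

(i) *The parameter.* We use the coordinate $w=z/d$, in which $X=\mathcal O$, and write

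$$S(w)=\frac\varepsilon{xw},\qquad|x|=D.$$

Here $\varepsilon$ is a unit of $\mathcal O$, chosen so that $|\arg x|\le\arg(1+\zeta)$. Conjugating $G$ by $z\mapsto\bar z$ if necessary, we may assume that $\arg x\ge0$.

Suppose that $x\in\mathcal O$. The matrices whose lower left entry is divisible by $x$ form a subgroup of finite index in $\mathrm{PGL}_2(\mathcal O)$. It contains $G_\infty$ and is normalised by the involution $S$. Then $H$ lies in an arithmetic lattice, and $G$ is arithmetic by Lemma 2. Hence $x\notin\mathcal O$.

Denote by $[w;h]$ the ball with centre $z=dw$ and diameter $h$. Then

$$S[w;h]=\Big[\frac\varepsilon{xw};\ \frac h{D|w|^2}\Big].$$

Let $u,v$ be units of $\mathcal O$. Applying $S$ to the full-sized ball $[\varepsilon/u;1]$ gives $[u/x;1/D]$. Translating by $-1$ and applying $S$ gives the ball

$$\Big[\frac\varepsilon{u-x};\ \frac1{|x-u|^2}\Big].\tag{3.3}$$

Translating by $\varepsilon/v$ and applying $S$ once more gives the ball

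$$\Big[\frac{v(x-u)}{x(x-u-v)};\ \frac1{D\,|x-u-v|^2}\Big].\tag{3.4}$$

(ii) *We have $|x-2|<1$ or $|x-1-\zeta|<1$.* The unit circles about $2$ and $1+\zeta$ meet at $1$ and $2+\zeta$. If $D<|2+\zeta|$, their open common chord contains a point $y$ with $|y|=D$, and $y$ lies inside both circles. If $\arg x\le\arg y$, then $|x-2|\le|y-2|<1$. Otherwise $|x-1-\zeta|\le|y-1-\zeta|<1$.

Since $|2+i|=\sqrt5$ and $|2+\omega|=\sqrt7$, the claim can fail only if $n=6$ and $\sqrt7\le D<2.71$. If it does fail, $\theta=\arg x\in[0,\frac\pi6]$ satisfies

$$4\cos\theta\le D+\frac3D<3.818,\qquad2\sqrt3\cos(\tfrac\pi6-\theta)\le D+\frac2D<3.4481.$$

So $0.30<\theta<0.43$, and $\theta$ is within $0.1$ of $\arg(2+\omega)=0.333\ldots$ Therefore

$$|x-2-\omega|^2\le(D-\sqrt7)^2+\sqrt7\,D\cdot0.1^2<0.28^2,$$

and $|x-1|<\sqrt3+0.28<2.02$. Now apply (2.5) to the ball (3.3) with $u=1$ and to the point $w=-\varepsilon/(1+\omega)$, which has order 3. Since $x\ne2+\omega$, we obtain the contradiction

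$$1\le d\,|x-1|\,|x-2-\omega|<1.65\cdot2.02\cdot0.28<1.$$

(iii) *The value of $x$.* Choose $s\in\{2,1+\zeta\}$ with $|x-s|<1$. Whenever $u+v=s$, the ball (3.4) has diameter greater than $1/D$ and so is full-sized. This means that

$$D\,|x-s|^2=1\qquad\text{and}\qquad\frac{x-u}{x(x-s)}\in\mathcal O.\tag{3.5}$$

In particular, $|x(x-s)|^2=D$.

If $s=1+\zeta$, take $u=1$ and $u=\zeta$ in (3.5) and subtract. This gives an element of $\mathcal O$ of norm $|1-\zeta|^2/D$. For $\zeta=\omega$ this norm is $1/D\in(0,1)$, and for $\zeta=i$ it is $2/D\in(1,2)$. Neither is an integer.

Hence $s=2$, and $N=|x-1|^2/D$ is a positive integer by (3.5). The parallelogram law $|x|^2+|x-2|^2=2|x-1|^2+2$ becomes

$$D^2+\frac1D=2ND+2.$$

If $N\ge2$, then $D>4$. So $N=1$, and $(D+1)(D^2-3D+1)=0$. Thus $D=\varphi^2>2.6$, which forces $n=6$. Moreover, $|x-2|=1/\varphi=|x|-2$, so $x$ is real and equal to $\varphi^2$.

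(iv) *The group.* We now have $d=\varphi$ and $S(z)=\varepsilon/z$. Since $n=6$, we may take $\varepsilon=1$, and then $H=\Gamma_*^+$ by (2.3). By Lemma 2, $G$ and $H$ have the same parabolic fixed points. The group $H$ permutes them transitively and contains $G_\infty$. Hence $G=H$. ∎

### 3.5 The case $\rho\ge1$

By the table in Section 3.3, either $n=4$ and $\rho^2<1.171$, or $n=6$ and $\rho^2<1.352$. In both cases $D\ge2$.

**Lemma 6.** *If $\rho\ge1$, then $k\le\rho^2/1.9$.*

*Proof.* Suppose that $k>\rho^2/1.9$. Let $B$ be a ball of diameter $k$ whose centre $z$ lies in the Voronoi polygon of $0$, and put $r=|z|$. Since $k>\frac12\ge1/D$, Lemma 5 gives $1\le r\le\rho$. The ball $SB$ has diameter $k/r^2\in(\frac12,1)$, and its centre $z'$ has modulus $1/r$. By Lemma 5 again, $z'$ also lies in the Voronoi polygon of $0$.

After multiplying $\kappa$ by an $n$-th root of unity, we may assume that the angle between $z$ and $z'$ at $0$ is at most $\frac\pi6$. This is clear for $n=6$. For $n=4$, both points have modulus at least $1/\rho$, and their real and imaginary parts are at most $\rho/\sqrt2$ in absolute value. Since $\rho^2/\sqrt2<\cos\frac\pi6$, their arguments are within $\frac\pi{12}$ of odd multiples of $\frac\pi4$, which suffices.

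*Case 1: $SB\ne B$.* By (2.4),

$$k^2/r^2\le|z-z'|^2\le r^2+r^{-2}-\sqrt3.$$

So $k^2\le r^4-\sqrt3\,r^2+1\le\rho^4-\sqrt3\,\rho^2+1$. As $\sqrt3-1<\rho^{-2}\le1$, we get

$$\frac{k^2}{\rho^4}\le\Big(\frac1{\rho^2}-\frac{\sqrt3}2\Big)^2+\frac14\le2-\sqrt3<\frac1{1.9^2},$$

a contradiction.

*Case 2: $SB=B$.* Choose $g\in G$ with $gB=B_\infty$. Then $gSg^{-1}\in G_\infty$ is the half-turn about some point $c$. It exchanges the tangent balls $gB_\infty$ and $gB_0$, the first of which has diameter $k$. So both have diameter $k$, and their centres are $c\pm y$ with $|y|=k/2$.

By (2.5), the order of $c$ is exactly 2. Applying an element of $G_\infty$, we may assume that $c=d/2$. Lemma 5 gives $|c\pm y|\ge1$, that is,

$$4d\,|\operatorname{Re}y|\le D-4+k^2.$$

For $n=4$ the right side is negative, so $n=6$. Then $k(d-k)>\frac12(\sqrt3-1)>D-4$, and the right side is less than $dk$. Hence $|\operatorname{Re}y|<k/4$. Replacing $y$ by $-y$ if necessary, we have $\operatorname{Im}y>\sqrt3\,k/4$.

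The point $c+i\rho/2$ has order 3, and it differs from $c+y$ because $k<\rho$. By (2.5),

$$k^2\le3\,|y-i\rho/2|^2\le\tfrac34\big(k^2+\rho^2-\sqrt3\,k\rho\big).$$

Equivalently, $(k/\rho)^2+3\sqrt3\,(k/\rho)\le3$. But $k/\rho>1/1.9$, so the left side exceeds $3.01$. ∎

**Proposition 4.** *The case $\rho\ge1$ does not occur.*

*Proof.* By Lemma 6, we can apply Lemma 4 with $E=1.9/\rho^2\in(1,1.9]$. Then

$$E-1-\log E\le0.9-\log1.9<0.2582.$$

For $n=4$ we have $AE=0.95$, and the volume exceeds $0.37$. For $n=6$ we have $AE=1.9\sqrt3/4$, and the volume exceeds $0.3437$. Both contradict (3.1). ∎

Propositions 1–4 prove the Proposition of Section 1.

### 3.6 Orientation-reversing isometries

We now prove the Theorem. The properties of $V_*$ were established in Section 2.2. Let $\mathbb H^3/\Gamma$ be any non-arithmetic cusped orbifold of volume at most $v_*$.

The orientation-preserving subgroup $G$ of $\Gamma$ has covolume at most $2v_*$. By the Proposition, we may assume that $G=\Gamma_*^+$. This group has covolume exactly $2v_*$, so it has index 2 in $\Gamma$.

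Since $G$ has only one cusp, some $\gamma\in\Gamma\setminus G$ fixes $\infty$. It normalises $G_\infty$ and therefore preserves the set $\varphi\,\mathbb Z[\omega]$ of points of order 6. The symmetry group of this lattice is generated by the reflections in the three vertical faces of the tetrahedron of Section 2.2. Hence $\gamma\in\Gamma_*$, and $\Gamma=G\cup\gamma G=\Gamma_*$. ∎

## 4 Final remarks

The separate treatment of a neighbourhood of $x=2+\omega$ in Section 3.4 cannot be replaced by a sharper volume estimate. This value, for which $d=\sqrt[4]7$, belongs to the arithmetic orbifold described in [6, Appendix A]. Its volume $\Lambda(\frac\pi3)\approx0.338314$ lies just below $2v_*$.
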